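\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}_2}

\title{Transition systems with two tours\\ and the orders of pure graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Two tours that together make up a $4$-regular graph admit an orthogonal cycle decomposition unless the number of vertices they share is congruent to $1$ modulo $4$. Every such number occurs in a counter-example. The same congruence governs pure graphs: a naturally coloured graph with an odd number of spanning trees can be pure only if its order is $1$ modulo $4$. The decompositions we obtain use four colours. We also show that deciding whether three colours suffice is NP-complete, even for two hamiltonian cycles.

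\section{Introduction}

When does a transition system admit an orthogonal cycle decomposition? Genest [7] turned this question into the study of pure graphs, with Sabidussi's Orthogonality Conjecture and the Cycle Double Cover Conjecture in view. Both conjectures were proved in 2026, by Ulyanov [14] and by OpenAI [12], but the question remains open. Ulyanov's theorem treats systems made of a single tour. The general sufficient conditions of Fan and Zhang [4] and of Fleischner et al.\ [6] exclude a minor. With two tours the answer can already be negative, as the two pentagons of $K_5$ show.

Fleischner and Jackson (see [5]) expected $K_5$ to be essentially the only exception without small edge-cuts. This is false. Brinkmann et al.\ [3] found exceptions on $17$ vertices, and H\"agglund and Hoffmann-Ostenhof [9] constructed exceptions on $12k+5$ vertices for every $k$. All of these consist of two hamiltonian cycles. The four primitive pure classes found by Genest have orders $1$, $5$, $13$ and $17$. The known permutation snarks have $2n$ vertices with $n\equiv 1 \pmod 4$, and an exhaustive search up to $46$ vertices found no others [8]. As far as we know, no reason has been given for this recurring residue.

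We prove that it is forced for transition systems and for pure graphs. Two tours of a $4$-regular graph that share $n\not\equiv 1 \pmod 4$ vertices always admit an orthogonal cycle decomposition (Theorem~\ref{main}). Nothing is assumed about connectivity, minors or self-intersections of the tours, and no further value of $n$ can be allowed (Proposition~\ref{sharp}). The corresponding statement for bicoloured graphs (Theorem~\ref{pure}) is not limited to alternance graphs, and it applies to all four of Genest's classes. Finally, although four colours always suffice in Theorem~\ref{main}, deciding whether three suffice is NP-complete (Theorem~\ref{hard}). Permutation snarks therefore have no good characterization unless NP $=$ coNP.

These results fall short of a characterization of all pure graphs. They also leave open the question, raised in [3], of whether there is a permutation snark of order $6$ modulo $8$. What they settle is the analogue of that question for cycle double covers.

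\section{Preliminaries}

We follow the vocabulary of [7]. A graph denoted by $\Gamma$ may have loops and multiple edges, and each edge consists of two half-edges. A \emph{cycle} is a non-empty connected $2$-regular subgraph, and a \emph{tour} is a closed trail. Each passage of a tour through a vertex pairs two half-edges into a \emph{transition}. A partition of $E(\Gamma)$ into tours thus determines a \emph{transition system}. A cycle decomposition is \emph{orthogonal} to the system if none of its cycles contains both half-edges of a transition.

\begin{definition}
An \emph{orthogonal $k$-colouring} is a map from $E(\Gamma)$ to a set of $k$ colours such that every colour occurs on an even number of the half-edges at each vertex, and the two half-edges of each transition have different colours.
\end{definition}

Splitting the colour classes into cycles gives an orthogonal cycle decomposition. Conversely, such a decomposition gives an orthogonal colouring when each cycle receives its own colour. Two observations will be used repeatedly. Every colour occurs an even number of times on every edge-cut. At a vertex of degree $4$, the definition says that both transitions carry the same pair of distinct colours.

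By $K_5$ we will mean the complete graph on $\{0,1,2,3,4\}$ with the tours $01234$ and $02413$. The following is well known.

\begin{lemma}\label{k5}
$K_5$ has no orthogonal colouring.
\end{lemma}

\begin{proof}
A cycle of an orthogonal decomposition alternates between the two tours. Its length is even, hence equal to $4$. But $K_5$ has ten edges.
\end{proof}

Let $F$ be a $2$-factor of a cubic graph. Contracting the edges outside $F$ gives a $4$-regular graph in which the cycles of $F$ become tours, and every $4$-regular transition system arises in this way. Its orthogonal $3$-colourings correspond to the $3$-edge-colourings of the cubic graph, each contracted edge taking the colour missing at its vertex. When $F$ consists of two chordless cycles, the cubic graph is a \emph{cycle permutation graph} and the two tours are hamiltonian cycles. A \emph{permutation snark} is a cycle permutation graph that is not $3$-edge-colourable.

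\section{Balanced labellings}

Let $K=\F^2$. A matrix over $\F$ indexed by a set $V$ acts on $K^V$ in the natural way. Throughout this section, $H$ is a simple graph on $V$ with adjacency matrix $M$, and $L$ is a subset of $V$ of size $n$ with characteristic vector $\chi$.

\begin{definition}
A \emph{balanced labelling} of $(H,L)$ is a pair $(a,t)$, with $a\in (K\setminus\{0\})^V$ and $t\in K$, such that
\[
\sum_{v\in L}a_v=0
\qquad\text{and}\qquad
(Ma)_v+\chi_v t\in\{0,a_v\}\quad\text{for all } v\in V.
\]
Its \emph{sign} is $(-1)^j$, where $j$ is the number of vertices $v$ with $(Ma)_v+\chi_v t=a_v$.
\end{definition}

Ulyanov [14] solves equations of this kind, without $L$ and $t$, by showing that the number of solutions is odd. That argument is not available here, because the number of balanced labellings is even. We determine the signed count modulo $4$ instead. The alternating sum that opens the proof is a form of the Penrose polynomial evaluated at $4$ (see [1][13]).

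\begin{lemma}\label{count}
The sum $W$ of the signs of the balanced labellings of $(H,L)$ satisfies
\[
W\equiv n(n-1)\pmod 4 .
\]
\end{lemma}

\begin{proof}
For $r\in\{0,1\}^V$, let $|r|=\sum_v r_v$ and consider the integer matrix
\[
Q_r=\begin{pmatrix} M+\operatorname{diag}(r) & \chi\\ \chi^{T} & 0\end{pmatrix},
\]
indexed by $V\cup\{\infty\}$. Let $\nu(r)$ be its nullity over $\F$. Then exactly $4^{\nu(r)}$ pairs $(a,t)\in K^V\times K$ satisfy
\begin{equation}\label{kernel}
\sum_{v\in L}a_v=0,\qquad (Ma)_v+\chi_v t=r_v a_v\quad (v\in V).
\end{equation}
Fix $(a,t)$ and add up $(-1)^{|r|}$ over all $r$ for which (\ref{kernel}) holds. If some $a_v$ is zero, then (\ref{kernel}) does not involve $r_v$, and the sum vanishes. If no $a_v$ is zero, there is at most one such $r$, and there is one exactly when $(a,t)$ is balanced. Hence
\[
W=\sum_r(-1)^{|r|}\,4^{\nu(r)}.
\]
Now $\det Q_r$ is odd exactly when $\nu(r)=0$. Odd squares are $1$ and even squares are $0$ modulo $4$, so
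\begin{equation}\label{squares}
W\equiv\sum_r(-1)^{|r|}(\det Q_r)^2 \pmod 4 .
\end{equation}

For $S\subseteq V$, let $D(S)$ be the principal minor of $Q_0$ on $S\cup\{\infty\}$. Expanding in the diagonal entries gives
\[
\det Q_r=\sum_{S\subseteq V}D(S)\prod_{v\in V\setminus S}r_v .
\]
We have $r_v^2=r_v$, and $\sum_r(-1)^{|r|}\prod_{v\in I}r_v$ equals $(-1)^{|V|}$ if $I=V$ and $0$ otherwise. The right side of (\ref{squares}) is therefore $(-1)^{|V|}\sum D(S)D(S')$, summed over the ordered pairs of disjoint subsets $S,S'$ of $V$. Since $D(\emptyset)=0$, the non-zero terms have $S\neq S'$. Thus
\[
W\equiv 2Z \pmod 4,\qquad\text{where } Z=\sum D(S)D(S')
\]
is summed over the unordered pairs of disjoint non-empty subsets of $V$.

It remains to find the parity of $Z$. The matrix $Q_0$ is the adjacency matrix of the graph $H^+$ obtained from $H$ by joining a new vertex $\infty$ to the vertices of $L$. In the expansion of $D(S)$ modulo $2$, a permutation that differs from its inverse cancels with it, and a permutation with a fixed point contributes nothing. So $D(S)$ has the parity of the number of perfect matchings of $H^+[S\cup\{\infty\}]$. Consequently, $Z$ has the parity of the number of unordered pairs of matchings of $H^+$ that both cover $\infty$ and have no other vertex in common.

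To specify such a pair, choose the two vertices $u,w\in L$ matched to $\infty$, then a matching $\mu$ of $H-u-w$, and then decide for each edge of $\mu$ whether it goes with $u$ or with $w$. Therefore
\[
Z\equiv\sum_{\{u,w\}\subseteq L}\ \sum_{\mu}2^{|\mu|}\equiv\binom n2 \pmod 2,
\]
since only the empty matching gives an odd term.
\end{proof}

\begin{theorem}\label{balanced}
If $n$ is even, then $(H,L)$ has a balanced labelling with $a$ constant and $t=0$. If $n$ is odd, the number of balanced labellings is $6N$, where $N\equiv (n-1)/2 \pmod 2$. In particular, a balanced labelling exists whenever $n\not\equiv 1\pmod 4$.
\end{theorem}

\begin{proof}
The first assertion is immediate from the definition. Let $n$ be odd. The group $GL(K)$, of order $6$, acts on the balanced labellings and preserves their signs. An odd number of equal non-zero vectors cannot sum to zero, so the values of $a$ span $K$ and the action is free. If there are $N$ orbits, then $W$ is a sum of $N$ terms $\pm 6$, and $W\equiv 2N\pmod 4$. Lemma~\ref{count} gives $N\equiv n(n-1)/2\equiv (n-1)/2 \pmod 2$.
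\end{proof}

\section{Transition systems with two tours}

As in [14], we take the elements of $K$ as colours and describe a colouring by its differences along the tours.

\begin{theorem}\label{main}
Let a transition system of a $4$-regular graph consist of two tours with $n$ vertices in common. If $n$ is even, it has an orthogonal $2$-colouring. If $n$ is odd, the number of its orthogonal $4$-colourings is $24N$, where
\[
N\equiv\frac{n-1}{2}\pmod 2 .
\]
In particular, it has an orthogonal cycle decomposition whenever $n\not\equiv 1\pmod 4$.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set, let $T_1,T_2$ be the tours, and let $L$ be the set of their common vertices. Choose a direction and a first edge on each tour, so that its transitions are linearly ordered.

For $v\neq w$, let $M_{vw}$ be the parity of the number of pairs $(p,q)$ such that $p$ is a transition at $v$, $q$ is a transition at $w$, both lie on the same tour, and $q$ precedes $p$. Put $M_{vv}=0$. If $T_i$ has $k_i(v)$ transitions at $v$, then $k_1(v)\equiv k_2(v)\equiv\chi_v \pmod 2$, and so
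\[
M_{vw}+M_{wv}\equiv k_1(v)k_1(w)+k_2(v)k_2(w)\equiv 0 \pmod 2 .
\]
Thus $M$ is the adjacency matrix of a simple graph $H$ on $V$.

Consider an orthogonal colouring by $K$ in which the first edge of $T_1$ has colour $0$. Let $t$ be the colour of the first edge of $T_2$. Both transitions at a vertex $v$ carry the same two colours; let $a_v\neq 0$ be their sum. The colouring is recovered from $(a,t)$ by following each tour and adding $a_v$ at every passage through $v$.

Now apply this rule to an arbitrary pair $(a,t)\in(K\setminus\{0\})^V\times K$. The colours close up around $T_i$ if and only if $\sum_v k_i(v)a_v=0$, that is, $\sum_{v\in L}a_v=0$. Assume that this holds. Let $c$ and $c'$ be the colours of the edges entering the two transitions at $v$. By the definition of $M$,
\[
c+c'=
\begin{cases}
(Ma)_v+t & \text{if } v\in L,\\
(Ma)_v+a_v & \text{if } v\notin L.
\end{cases}
\]
The two transitions carry the pairs $\{c,c+a_v\}$ and $\{c',c'+a_v\}$, which agree if and only if $c+c'\in\{0,a_v\}$. Hence the colouring is orthogonal exactly when $(a,t)$ is a balanced labelling of $(H,L)$.

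Translating all colours by an element of $K$, we see that there are four orthogonal colourings for each balanced labelling. A labelling with $a$ constant and $t=0$ uses only two colours. The result follows from Theorem~\ref{balanced}.
\end{proof}

The theorem extends to larger degrees, where exceptions are more restricted still.

\begin{corollary}\label{degrees}
Let all degrees of $\Gamma$ be divisible by $4$, and let a transition system of $\Gamma$ consist of two tours. If it has no orthogonal $4$-colouring, then the number of common vertices is $1$ modulo $4$, and each common vertex is visited only once by at least one of the tours.
\end{corollary}

\begin{proof}
Pair up the transitions at each vertex, and split the vertex into vertices of degree $4$, one for each pair. An orthogonal colouring of the resulting system is also one of the original system.

Suppose the tours visit a vertex $k_1$ and $k_2$ times, so that $k_1\equiv k_2\pmod 2$. The number of pairs at this vertex that involve both tours can be any $m$ with $0\le m\le\min(k_1,k_2)$ and $m\equiv k_1 \pmod 2$. If $\min(k_1,k_2)\ge 2$ at some vertex, we obtain two $4$-regular systems whose numbers of common vertices differ by $2$, and Theorem~\ref{main} colours one of them. Otherwise the splitting leaves the number of common vertices unchanged, and Theorem~\ref{main} applies directly.
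\end{proof}

Every excluded value of $n$ is a true exception. The construction is the familiar insertion of Fleischner's tetrapus (see [5][7]).

\begin{proposition}\label{sharp}
For every positive $n\equiv 1\pmod 4$, some $4$-regular transition system made of two hamiltonian cycles on $n$ vertices has no orthogonal cycle decomposition.
\end{proposition}

\begin{proof}
For $n=1$, take two loops. Suppose we have an example on $n$ vertices. Removing the vertex $0$ from $K_5$ leaves two trails, each with two loose ends. Cut one edge in each tour of the example and splice one of these trails into each gap. This gives two hamiltonian cycles on $n+4$ vertices.

Suppose the new system has an orthogonal colouring. The four connecting edges form an edge-cut. If the two on one tour had different colours, the other two would carry the same pair of colours, and restoring the vertex $0$ would colour $K_5$. By Lemma~\ref{k5}, the two connecting edges on each tour therefore have equal colours. Undoing the splice colours the smaller example, a contradiction.
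\end{proof}

We now translate Theorem~\ref{main} into the language of cubic graphs.

\begin{corollary}\label{cubic}
Let a $2$-factor $F$ of a cubic graph consist of two cycles joined by $n$ edges, where $n\not\equiv 1\pmod 4$. Then the graph has a double cover by five even subgraphs, one of which is $F$. In particular, the two chordless cycles of a cycle permutation graph belong to a common cycle double cover whenever the order of the graph is not $2$ modulo $8$.
\end{corollary}

\begin{proof}
Contract the edges outside $F$ and take an orthogonal $4$-colouring. For each colour $c$, let $D_c$ consist of the edges of $F$ coloured $c$ and the contracted edges at whose vertex $c$ occurs. Every vertex has degree $0$ or $2$ in $D_c$. An edge of $F$ lies in one of the $D_c$, and any other edge lies in two.
\end{proof}

Thus the counter-examples to the conjectures of Jackson and Zhang found among cycle permutation graphs in [3][9], where the two chordless cycles lie in no double cover, could only have had order $2$ modulo $8$.

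\section{Pure graphs of nullity one}

We recall the definitions from [7]. A \emph{bicoloured graph} is a simple graph whose vertices are black or white. Two moves are allowed. One may complement locally at a white vertex, which reverses the adjacencies among its neighbours as well as their colours. One may also choose adjacent black vertices $u,v$ and complement locally at $u$, $v$, $u$ in turn, leaving all colours unchanged. The graphs reachable from $G$ form its \emph{parity class} $[G]$. A \emph{black anticlique} is an independent set of black vertices that contains a neighbour of every other vertex. The graph $G$ is \emph{pure} if no member of $[G]$ has one. In the \emph{natural colouring}, the white vertices are those of even degree.

\begin{definition}
Let $A$ be the adjacency matrix of $G$ over $\F$, with diagonal entries $1$ at the white vertices and $0$ at the black ones. The \emph{nullity} of $G$ is the dimension of the kernel of $A+I$. When the nullity is $1$, the \emph{core} of $G$ is the support of the non-zero vector in this kernel. A vector $y\in K^{V(G)}$ is \emph{complementary} if, for every vertex $v$, exactly one of $y_v$ and $(Ay)_v$ is non-zero.
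\end{definition}

The next proof rests on the known fact that the two moves are principal pivots of $A$ (see [2]).

\begin{lemma}\label{complementary}
A bicoloured graph with a complementary vector is not pure.
\end{lemma}

\begin{proof}
Let $A'$ be the matrix obtained after a move, and write $z=Ay$.

For a move at a white vertex $u$, row $u$ is unchanged and $A'_{xw}=A_{xw}+A_{xu}A_{uw}$ for $x,w\ne u$. Solving the $u$-th equation of $z=Ay$ for $y_u$ and substituting in the others gives $z'=A'y'$, where $y',z'$ arise from $y,z$ by exchanging $y_u$ with $z_u$.

For a move at adjacent black vertices $u,v$, the block on $\{u,v\}$ is unchanged, and for $x,w\notin\{u,v\}$ we have
\[
A'_{ux}=A_{vx},\qquad A'_{vx}=A_{ux},\qquad A'_{xw}=A_{xw}+A_{xu}A_{vw}+A_{xv}A_{uw}.
\]
Solving the $u$-th equation for $y_v$ and the $v$-th for $y_u$ again gives $z'=A'y'$, the exchange now being made at both $u$ and $v$. In both cases, $y'$ is complementary if $y$ is.

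Choose a member of $[G]$ and a complementary vector $y$ for it whose support $R$ is as small as possible. If $R$ contained a white vertex or two adjacent black vertices, the corresponding move would remove them from the support. So $R$ is an independent set of black vertices. A vertex $v\notin R$ has $y_v=0$ and $(Ay)_v\ne 0$, so it has a neighbour in $R$. Thus $R$ is a black anticlique.
\end{proof}

\begin{theorem}\label{pure}
A pure graph has positive nullity. If its nullity is $1$, the size of its core is $1$ modulo $4$.
\end{theorem}

\begin{proof}
Let $V=V(G)$ and $B=A+I$. If $a=By$ has no zero entry and $y_v\in\{0,a_v\}$ for all $v$, then $y$ is complementary, because $Ay=y+a$. By Lemma~\ref{complementary}, a pure graph has no such $y$.

If $B$ is invertible, take $a$ constant and non-zero. Then $y=B^{-1}a$ is such a vector, so $G$ is not pure.

Now let $G$ have nullity $1$ and core $L$, with characteristic vector $\chi$, and suppose that $|L|\not\equiv1\pmod 4$. Fix $u\in L$. Since $B$ is symmetric, $\chi^TB=0$, so row $u$ of $B$ is the sum of the other rows indexed by $L$. A vector $x$ with $x_u=0$ that is annihilated by all rows other than $u$ therefore lies in the kernel of $B$, and must be zero. Hence the principal submatrix of $B$ on $V\setminus\{u\}$ is invertible. Let $C$ be its inverse, bordered by a zero row and column at $u$.

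If $\sum_{v\in L}a_v=0$, then $BCa=a$. Indeed, the two sides agree outside $u$, and both have sum zero over $L$.

Replacing the diagonal of $C$ by zeros gives the adjacency matrix $M$ of a simple graph $H$. By Theorem~\ref{balanced}, $(H,L)$ has a balanced labelling $(a,t)$. Put $y=Ca+t\chi$. Then $By=a$, and
\[
y_v=(Ma)_v+\chi_vt+C_{vv}a_v\in\{0,a_v\}
\]
for every $v$. So $G$ is not pure.
\end{proof}

\begin{corollary}\label{trees}
If a naturally coloured pure graph has an odd number of spanning trees, its order is $1$ modulo $4$.
\end{corollary}

\begin{proof}
For the natural colouring, $A+I$ is the Laplacian matrix modulo $2$. By the Matrix-Tree Theorem, the number of spanning trees is odd exactly when this matrix has nullity $1$. The all-ones vector lies in its kernel, so the core is the whole vertex set.
\end{proof}

Genest's four primitive pure classes are represented by the naturally coloured graphs $K_1$, $C_5$, $\operatorname{Cay}(\mathbb{Z}_{13},\pm\{1,3,4\})$ and $\operatorname{Cay}(\mathbb{Z}_{17},\pm\{1,5\})$. All four satisfy the hypothesis of Corollary~\ref{trees}. The first two have $1$ and $5$ spanning trees. For the other two, which have prime order $p$, the eigenvalues of $A+I$ are the sums $\eta=\sum_s\zeta^s$ over the connection set, where $\zeta$ is a $p$-th root of unity in characteristic $2$. Let $\zeta\neq1$. For $p=13$ we have $\eta^2+\eta=1$, and for $p=17$ we have $\eta=\zeta^{-5}(1+\zeta^4)(1+\zeta^6)$. In neither case is $\eta$ zero, so the nullity is $1$.

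\section{Three colours}

Four colours are sometimes needed in Theorem~\ref{main}. For odd $n\geq 5$, Isaacs' flower snark $J_n$ [11] has a $2$-factor made of an $n$-cycle and a $3n$-cycle joined by $n$ edges, and the resulting system has no orthogonal $3$-colouring. We now show that the three-colour problem is intractable even for two hamiltonian cycles. For arbitrary cubic graphs this is Holyer's theorem [10]. In this section, all colourings are orthogonal and use three colours.

A \emph{pole} is a piece of a $4$-regular transition system in which some half-edges, the \emph{ports}, are left unattached. Following transitions from one port leads to another along a \emph{strand}. We use the name of a port for its colour.

\begin{definition}
The \emph{diamond} is the pole obtained from $K_5$ by removing the vertex $0$ and cutting the edge $12$. The edges $02$, $03$, $04$, $01$ become ports $b$, $b'$, $r$, $q$. The edge $12$ becomes a port $s$ at $1$ and a port $g$ at $2$. The strands are
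\[
b,2,4,1,3,b';\qquad r,4,3,2,g;\qquad s,1,q .
\]
\end{definition}

This pole comes from H\"agglund and Hoffmann-Ostenhof [9]. So do the necessity argument in the next lemma and the idea of passing a condition around a ring of diamonds.

\begin{lemma}\label{diamond}
A colouring of the ports extends to the diamond if and only if one of the following holds:

\noindent\emph{(on)} each of the triples $r,b,b'$ and $g,s,q$ shows all three colours;

\noindent\emph{(off)} $b=b'$, $r\neq g$ and $\{r,g\}=\{s,q\}$.
\end{lemma}

\begin{proof}
In a colouring of the diamond, $s\neq q$ and each colour occurs on an even number of ports. This gives (off) if $b=b'$, and (on) if $r,b,b'$ are distinct. In the remaining case, $\{b,b'\}=\{r,c\}$ with $c\ne r$, and parity gives $\{s,q\}=\{g,c\}$. Since $s$ and $q$ form a transition, their colours may be interchanged, so we may assume $s=g$ and $q=c$. Rejoining the edge $12$ and restoring the vertex $0$ then colours $K_5$, contrary to Lemma~\ref{k5}.

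Conversely, the following table colours the five inner edges in every case.
\[
\begin{array}{l|ccccc}
 & 23 & 24 & 34 & 13 & 14\\ \hline
\text{on or off, } g=b & r & r & b' & r & b'\\
\text{on, } g=b' & b & b' & b' & b & r\\
\text{on, } g=r & b & r & b' & b & b'\\
\text{off, } g\ne b & b & g & g & g & r
\end{array}
\]
\end{proof}

For even $k\ge2$, a \emph{ring} consists of $k$ diamonds, indexed modulo $k$, with $g_i$ joined to $b_{i+1}$ and $s_i$ joined to $b'_{i+1}$. Its $i$-th strand runs from $r_i$ to $q_i$ and visits each vertex of the diamonds $i$ and $i+1$ once. Every vertex thus lies on one odd strand and one even strand.

\begin{lemma}\label{ring}
A colouring of the ports extends to the ring if and only if $q_i=r_i$ for all $i$, or $q_i=r_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
If diamond $i$ is on, then $g_i\neq s_i$, so diamond $i+1$ is on. Hence the diamonds are all off or all on. If they are all off, then $g_i=s_i$ and $\{r_i,g_i\}=\{s_i,q_i\}$, so $q_i=r_i$. If they are all on, then $q_i$ and $r_{i+1}$ are both the colour missing from $\{g_i,s_i\}$.

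Conversely, if $q_i=r_i$ for all $i$, give $g_i$ and $s_i$ a common colour other than $r_i$. If $q_i=r_{i+1}$ for all $i$, give them the two colours other than $q_i$. In both cases Lemma~\ref{diamond} completes the colouring.
\end{proof}

A ring can be made to switch between any two pairings.

\begin{lemma}\label{switch}
Let $\iota$ and $\pi$ be perfect matchings on a set $P$, and let $uu'$ be a pair of $\pi$. One can construct in polynomial time a pole with $4|P|$ vertices and ports $P\cup\{\alpha,\beta\}$ with the following properties.

\noindent\emph{(i)} Its strands join the pairs of $\iota\cup\{\alpha\beta\}$. Every vertex is visited once by the strand from $\alpha$ to $\beta$, and once by another strand.

\noindent\emph{(ii)} A colouring of the ports extends to the pole if and only if it is constant on each pair of $\iota\cup\{\alpha\beta\}$ \emph{(state 0)}, or constant on each pair of $(\pi\setminus\{uu'\})\cup\{u\alpha,u'\beta\}$ \emph{(state 1)}.
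\end{lemma}

\begin{proof}
We first find a perfect matching $\sigma$ on $P$ that forms a single alternating cycle with $\iota$ and also with $\pi$. If $|P|=2$, take $\sigma=\iota$. Otherwise choose distinct $x,y$ that are paired in neither $\iota$ nor $\pi$. Delete them and, in each of $\iota$ and $\pi$, pair their former partners. A solution of the smaller instance, together with the pair $xy$, is the required $\sigma$.

Take a ring with $k=|P|$. Following the cycle formed by $\iota$ and $\sigma$, identify $P$ with the ports of the odd strands, so that $\iota$ consists of the pairs $r_iq_i$ and $\sigma$ of the pairs $q_ir_{i+2}$, for odd $i$. Name the ports of the even strands by $q_i^*=r_{i+1}$ and $r_{i+2}^*=q_{i+1}$. The even strands then join $x^*$ to $y^*$ for $xy\in\sigma$. The first alternative in Lemma~\ref{ring} pairs the two ends of each strand, and the second pairs $x$ with $x^*$ for each $x\in P$.

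Now join $x^*$ to $y^*$ by an edge for every pair $xy$ of $\pi$ other than $uu'$, and put $\alpha=u^*$ and $\beta=(u')^*$. Since $\sigma$ and $\pi$ form a single cycle, the even strands merge into one strand from $\alpha$ to $\beta$. This proves (i), and the two alternatives of Lemma~\ref{ring} become the two states in (ii).
\end{proof}

We call this pole a \emph{switch} for $(\iota,\pi)$ with \emph{special pair} $uu'$.

\begin{theorem}\label{hard}
It is NP-complete to decide whether a $4$-regular transition system made of two hamiltonian cycles has an orthogonal $3$-colouring. Equivalently, $3$-edge-colourability of cycle permutation graphs is NP-complete.
\end{theorem}

\begin{proof}
The problem is clearly in NP. We reduce from satisfiability. Let $\Phi$ be a formula with non-empty clauses $C_1,\dots,C_h$.

\medskip
\emph{Step 1.} Draw discs $z_0,\dots,z_h$ in a row in the plane. For each literal of $C_j$, join $z_{j-1}$ to $z_j$ by a band, the bands being disjoint. Call the corners of the bands \emph{terminals}. The parts of the disc boundaries not covered by bands are \emph{arcs}, each joining two terminals. Mark a point $e$ on an arc of $z_0$ and a point $e'$ on an arc of $z_h$, both on the unbounded face.

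Given a truth assignment, pair the terminals of each band along its two sides if its literal is true, and across its two ends if it is false. The arcs and the pairs form closed curves, namely the boundary of the union of the discs and the true bands. If the assignment satisfies $\Phi$, this union is connected, and $e,e'$ both lie on its outer boundary. If not, $z_0$ and $z_h$ lie in different components. So $e$ and $e'$ are on the same curve exactly when the assignment satisfies $\Phi$.

\medskip
\emph{Step 2.} For each variable $x$, let $\iota_x$ and $\pi_x$ be the pairings of the terminals of its bands when $x$ is false and true, respectively. Cut an arc at two nearby points, creating new terminals $w,u,u',w'$ in this order, with a \emph{short arc} from $u$ to $u'$. Short arcs are chosen away from $e$ and $e'$ and are never cut again. Add $wu$ and $u'w'$ to $\iota_x$, and add $ww'$ and $uu'$ to $\pi_x$.

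Attach to all these terminals a switch for $(\iota_x,\pi_x)$ with special pair $uu'$, and identify its states $0$ and $1$ with false and true. In either state, $w$ is linked to $w'$ and $\alpha$ is linked to $\beta$. One of these two links uses the short arc.

\medskip
\emph{Step 3.} Put all the switches of Step 2 in state $0$, and let $R_1,\dots,R_m$ be the closed curves then formed by the arcs, with $e'$ on $R_1$. Cut each $R_j$ at a point of an arc that is not short, creating terminals $v_j,v_j'$. The curve $R_1$ is cut at $e'$, and no cut is made at $e$. Let $\pi_0$ consist of the pairs $v_jv_j'$, and $\iota_0$ of the pairs $v_j'v_{j+1}$, with indices modulo $m$. Attach a \emph{master switch} for $(\iota_0,\pi_0)$ with special pair $v_1v_1'$.

\medskip
\emph{Step 4.} Order all the switches cyclically, and join the port $\beta$ of each to the port $\alpha$ of the next. Regard the arcs as edges. Finally, identify the point $e$ with the midpoint of one of the edges just added. This creates a vertex $X$ of degree $4$, whose transitions follow the two edges that now cross there.

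\medskip
The resulting $4$-regular system is constructed in polynomial time. The strands of a switch join the same ports as its state $0$ does. Since $\iota_0$ merges $R_1,\dots,R_m$ into one curve, there are exactly two tours: one contains all the arcs, and the other all the edges added in Step 4. By Lemma~\ref{switch}(i), both are hamiltonian cycles.

Choose a state for every switch. The edges outside the switches, the pairs of the chosen states and the two transitions at $X$ form closed curves. By Lemma~\ref{switch}(ii), the system is colourable if and only if, for some choice of states, these curves can be coloured so that colours change only at $X$ and the condition at $X$ holds. If the two transitions at $X$ lie on different curves, each is monochromatic, and the condition fails. If they lie on the same curve, $X$ divides it into two paths, each with one end in each transition. Giving these paths different colours satisfies the condition.

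When the master switch is in state $0$, every switch links $\alpha$ to $\beta$. The edges of Step 4 then lie on a curve that avoids the arc through $e$, and the transitions at $X$ are on different curves. When the master switch is in state $1$, the curves are those of Step 1 for the assignment given by the other switches, with the edges of Step 4 spliced in at $e'$. The transitions at $X$ then share a curve exactly when the assignment satisfies $\Phi$. Hence the system is colourable if and only if $\Phi$ is satisfiable.
\end{proof}

The systems built in this proof have order $1$ modulo $8$, so they give no permutation snark of order $6$ modulo $8$. By Corollary~\ref{cubic}, such a snark would have a cycle double cover containing its two chordless cycles. In particular, it could not be shown to be a snark by excluding that cover, as is done in [9].

The switch also depends on the number of colours being three, so Theorem~\ref{hard} says nothing about decompositions with more colours. We close with the two questions that seem nearest.

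\begin{problem}
For two tours of a $4$-regular graph sharing $n\equiv1\pmod 4$ vertices, can the existence of an orthogonal cycle decomposition be decided in polynomial time?
\end{problem}

\begin{problem}
Do two tours sharing $n\not\equiv 1\pmod 4$ vertices admit an orthogonal cycle decomposition in every eulerian graph of minimum degree at least $4$? A positive answer would extend both the existence statement of Theorem~\ref{main} and Sabidussi's conjecture.
\end{problem}

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[1] Aigner, M., The Penrose polynomial of a plane graph, \emph{Math. Ann.} {\bf 307} (1997), 173--189.

[2] Brijder, R.; Hoogeboom, H. J., The group structure of pivot and loop complementation on graphs and set systems, \emph{European J. Combin.} {\bf 32} (2011), 1353--1367.

[3] Brinkmann, G.; Goedgebeur, J.; H\"agglund, J.; Markstr\"om, K., Generation and properties of snarks, \emph{J. Combin. Theory Ser. B} {\bf 103} (2013), 468--488.

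[4] Fan, G.; Zhang, C.-Q., Circuit decompositions of eulerian graphs, \emph{J. Combin. Theory Ser. B} {\bf 78} (2000), 1--23.

[5] Fleischner, H., Some blood, sweat, but no tears in eulerian graph theory, \emph{Congr. Numer.} {\bf 63} (1988), 8--48.

[6] Fleischner, H.; Bagheri Gh., B.; Zhang, C.-Q.; Zhang, Z., Cycle covers (III): Compatible circuit decomposition and $K_5$-transition minor, \emph{J. Combin. Theory Ser. B} {\bf 137} (2019), 25--54.

[7] Genest, F., \emph{Graphes eul\'eriens et compl\'ementarit\'e locale}, Ph.D. thesis, Universit\'e de Montr\'eal (2001), arXiv:math/0701421.

[8] Goedgebeur, J.; Renders, J.; Van Overberghe, S., Generation of cycle permutation graphs and permutation snarks, arXiv:2411.12606 (2024).

[9] H\"agglund, J.; Hoffmann-Ostenhof, A., Construction of permutation snarks, \emph{J. Combin. Theory Ser. B} {\bf 122} (2017), 55--67.

[10] Holyer, I., The NP-completeness of edge-coloring, \emph{SIAM J. Comput.} {\bf 10} (1981), 718--720.

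[11] Isaacs, R., Infinite families of nontrivial trivalent graphs which are not Tait colorable, \emph{Amer. Math. Monthly} {\bf 82} (1975), 221--239.

[12] OpenAI, A proof of the cycle double cover conjecture, preprint (2026).

[13] Penrose, R., Applications of negative dimensional tensors, \emph{Combinatorial Mathematics and its Applications (Oxford, 1969)}, Academic Press (1971), 221--244.

[14] Ulyanov, N., Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture, arXiv:2607.13225 (2026).

\end{document}
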